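# A short proof of the fundamental theorem for Ree geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haot, Struyve and Van Maldeghem proved that every permutation of a Ree–Tits ovoid preserving its circles, or its spheres, is induced by a collineation of the Ree hexagon commuting with the polarity. We give a short proof that treats all fields uniformly. The circles and the spheres determine each other by elementary incidence conditions, and together they determine the incidence graph of the hexagon.

## 1. Introduction

Let $K$ be a field of characteristic 3, not necessarily perfect, with an endomorphism $\theta$ such that $x^{\theta^2}=x^3$. Let $\rho$ be the associated polarity of the Ree hexagon $\mathsf H=\mathsf H(K,K^\theta)$, and let $\Omega$ be its set of absolute points. Let $G$ be the centralizer of $\rho$ in the full collineation group of $\mathsf H$. The set $\Omega$ carries a family $\mathcal C$ of *circles* and a family $\mathcal S$ of *spheres*, defined in Section 3. Each of these blocks has a distinguished point, its *gnarl*. Automorphisms are not assumed to preserve gnarls.

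**Theorem.** *The group $G$ acts faithfully on $\Omega$, and*
$$\operatorname{Aut}(\Omega,\mathcal C)=\operatorname{Aut}(\Omega,\mathcal S)=\operatorname{Aut}(\Omega,\mathcal C\cup\mathcal S)=G .$$

**Corollary.** *A polarity of a Moufang hexagon is determined by its set of absolute points. The stabilizer of this set in the collineation group is the centralizer of the polarity.*

### Previous work

These are Main Results 1 and 2 and the Main Corollary of Haot, Struyve and Van Maldeghem [1]. Theirs is the only earlier proof I know. It has three parts.

* For $\mathcal C\cup\mathcal S$, it solves functional equations for the three coordinates of an unknown automorphism.
* For $\mathcal C$, it shows that an automorphism moving gnarls would produce a certain automorphism of a net, computes a formula for this map, and reaches a contradiction.
* For $\mathcal S$, it recovers the gnarls, the Ree unital, certain subgroups of root groups, the Ree group, and finally the root groups. This uses the simplicity of the Ree group and a uniqueness theorem for its unipotent subgroups, with a separate argument for $\mathbb F_3$.

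Analogous theorems are due to Van Maldeghem [5] for Suzuki groups and to Struyve [3] for polarities of quadrangles of type $\mathsf F_4$.

### What is new

The contribution is the proof, which replaces each of these three parts.

* The functional equations are replaced by a coordinate-free argument valid in every generalized hexagon with a polarity (Proposition 2). This is the hexagon analogue of the reconstruction of a quadrangle in [3].
* The gnarl of a circle is characterized by the existence of grids (Lemma 4). The only computation is that one parallelogram with coordinates in $\mathbb F_3$ does not close.
* Circles are read off from spheres by a four-point configuration (Lemma 7). The unital, simplicity and the uniqueness theorem are not needed.

Some ingredients come from [1] and are reproved here. They are the formulas in Lemma 3, the use of slopes in Lemma 5, the cubing argument in Lemma 6, and the cancellation at the end of Lemma 7. For the Theorem we assume only the standard description of $\mathsf H$ and $\rho$ recalled in Section 3. For the Corollary we also use, as [1] does, the classification of polarities of Moufang hexagons.

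## 2. Rebuilding a hexagon from a polarity

In this section $\rho$ is a polarity of an arbitrary generalized hexagon, with set of absolute points $\Omega$. We work in the incidence graph, which is bipartite of diameter 6 and girth 12. Non-backtracking walks of length at most 6 are therefore geodesics, and geodesics of length at most 5 are unique. For $p\in\Omega$, the edge $F_p=\{p,p^\rho\}$ is called an *absolute flag*. The following lemma is well known.

**Lemma 1.** *Every vertex is within distance 2 of an absolute flag. Distinct absolute flags are at distance at least 5.*

*Proof.* The geodesic from $v$ to $v^\rho$ has length 1, 3 or 5 and is reversed by $\rho$, so its middle edge is an absolute flag. Let $\gamma$ be a shortest path, of length $n$, between two distinct absolute flags. Then $\gamma$, $\gamma^\rho$ and the two flags form a closed non-backtracking walk of length $2n+2$. Hence $2n+2\ge 12$. ∎

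For distinct $p,q\in\Omega$ we thus have $d(p,q)=6$ and $d(p^\rho,q)=5$. Let $\gamma(p,q)$ be the geodesic from $p^\rho$ to $q$. Call its second vertex $s(p,q)$ and its third vertex $c(p,q)$; these are a point and a line. Since $\rho$ maps $\gamma(q,p)$ to the reverse of $\gamma(p,q)$,
$$\gamma(p,q)=\bigl(p^\rho,\ s(p,q),\ c(p,q),\ c(q,p)^\rho,\ s(q,p)^\rho,\ q\bigr).\tag{1}$$
Define subsets $C(p,q)\subseteq S(p,q)$ of $\Omega$ by
$$\begin{aligned}
C(p,q)&=\{p\}\cup\{r\ne p: c(p,r)=c(p,q)\}=\{r\in\Omega: d(r,c(p,q))=3\},\\
S(p,q)&=\{p\}\cup\{r\ne p: s(p,r)=s(p,q)\}=\{r\in\Omega: d(r,s(p,q))\le4\}.
\end{aligned}\tag{2}$$
The two descriptions agree because $d(p^\rho,r)=5$ for $r\ne p$.

Say that a permutation $\varphi$ of $\Omega$ *respects $C$* if $C(p,q)^\varphi=C(p^\varphi,q^\varphi)$ for all $p\neq q$, and likewise for $S$.

**Proposition 2.**

(a) *A collineation fixing every absolute flag is the identity.*

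(b) *A permutation $\varphi$ of $\Omega$ that respects $C$ and $S$ extends to a collineation commuting with $\rho$.*

*Proof.* Let $e$ be an edge that is not an absolute flag. By Lemma 1, $e$ lies on a path of length 3 that starts at a vertex of some absolute flag $F$ and does not use the edge $F$. The end of this path is at distance 3 from $F$, so it is within distance 2 of another absolute flag $F'$. We obtain a walk of length at most 5 from $F$ to $F'$ through $e$. By Lemma 1 it is one of the paths (1), up to direction. So the absolute flags and the paths (1) cover all edges. This proves (a).

It also shows that every vertex has a name of one of the six kinds
$$p,\quad s(p,q),\quad c(p,q),\quad p^\rho,\quad s(p,q)^\rho,\quad c(p,q)^\rho .$$
The vertex determines $p$, since $F_p$ is the only absolute flag within distance 2. It also determines the kind, through its distance to $F_p$ and whether it is a point or a line. Hence the only coincidences between names are
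$$s(p,q)=s(p,r)\ \text{ for } r\in S(p,q)\setminus\{p\},\qquad c(p,q)=c(p,r)\ \text{ for } r\in C(p,q)\setminus\{p\},$$
and their images under $\rho$.

Both $\varphi$ and $\varphi^{-1}$ preserve these coincidences. So replacing $p,q$ by $p^\varphi,q^\varphi$ in every name defines a permutation of the vertices. It extends $\varphi$ and commutes with $\rho$. It permutes the absolute flags and the paths (1), so it is a collineation. ∎

## 3. The Ree geometry

### The standard description

We recall the coordinates from [4, Chapters 2, 3 and §7.7]. See also [1, §§2–3], and [2] for a detailed construction in other coordinates.

The points and lines of $\mathsf H$ are
$$(\infty),\ (a),\ (k,b),\ (a,l,a'),\ (k,b,k',b'),\ (a,l,a',l',a''),$$
$$[\infty],\ [k],\ [a,l],\ [k,b,k'],\ [a,l,a',l'],\ [k,b,k',b',k''],$$
where the letters $a,b$ range over $K$ and the letters $k,l$ over $K^\theta$. Regard $\infty$ as the empty string. A point and a line are incident if one arises from the other by deleting the last coordinate, and $(\infty)$ is incident with $[\infty]$. The remaining incidences are those between $(a,l,a',l',a'')$ and $[k,b,k',b',k'']$ with
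$$b=a''-ak,\quad k'=l'+a^3k^2-kl,\quad b'=a'+aa''+a^2k,\quad k''=l+a^3k.\tag{3}$$
(The arXiv version of [1] has misprints in these equations, notably the sign of $kl$.) We use three standard facts.

**(F1)** The polarity $\rho$ exchanges round and square brackets, applying $\theta$ to the letters $a,b$ and $\theta^{-1}$ to the letters $k,l$. Its absolute points are $\infty:=(\infty)$ and
$$\langle x,y,z\rangle:=(x,\ y^\theta-x^{\theta+3},\ z+xy,\ z^\theta+x^{2\theta+3}-x^\theta y^\theta,\ y),\qquad x,y,z\in K.$$

**(F2)** The group $G$ is 2-transitive on $\Omega$. The root group $U$ is a normal subgroup of $G_\infty$ acting regularly on $\Omega\setminus\{\infty\}$. We identify it with this set, with identity $o=\langle0,0,0\rangle$. It then acts by right multiplication, where
$$\langle x,y,z\rangle\langle u,v,w\rangle=\langle x+u,\ y+v+xu^\theta,\ z+w+xv-yu-xu^{\theta+1}\rangle .$$

**(F3)** The point $(a,l,a',l',a'')$ is at distance at most 4 from $(0,0,0,0)$ if and only if $l'=a'a''$.

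Fact (F3) is read off from the standard embedding of $\mathsf H$ in the quadric $X_0X_4+X_1X_5+X_2X_6=X_3^2$. There, two points are at distance at most 4 exactly when they are orthogonal. The point $(0,0,0,0)$ has $X_2$ as its only nonzero coordinate, and $(a,l,a',l',a'')$ has $X_6=a'a''-l'$.

### Circles and spheres

Put $Z=\{\langle0,0,z\rangle: z\in K\}$ and $N=\{\langle0,y,z\rangle:y,z\in K\}$. The group law shows that $Z$ is the centre of $U$ and that
$$\langle u,v,w\rangle^3=\langle0,0,-u^{\theta+2}\rangle.\tag{4}$$
Thus $N=\{g\in U:g^3=o\}$. Both subgroups are normal in $G_\infty$, so they have well-defined conjugates $Z_p,N_p\le G_p$ for each $p\in\Omega$. A *circle with gnarl $p$* is the union of $\{p\}$ and an orbit of $Z_p$ on $\Omega\setminus\{p\}$. A *sphere with gnarl $p$* is defined in the same way with $N_p$.

This is the definition of [1], which uses $N$ when $|K|=3$ and $[U,U]$ otherwise. Indeed, $[U,U]=N$ when $|K|>3$. The commutators $[\langle0,y,0\rangle,\langle1,0,0\rangle]=\langle0,0,y\rangle$ fill $Z$. A general commutator lies in $N$ and has second coordinate $\beta(x,u)=xu^\theta-ux^\theta$, and $\beta(x,t^\theta)-\beta(xt,1)=x(t^3-t)$ takes every value.

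For $g=\langle x,y,z\rangle$, the path $\gamma(\infty,g)$ adds one coordinate at a time. So $s(\infty,g)=(x)$ and $c(\infty,g)=[x,y^\theta-x^{\theta+3}]$, whence
$$C(\infty,g)=\{\infty\}\cup gZ,\qquad S(\infty,g)=\{\infty\}\cup gN.$$
By transitivity, $C(p,q)$ and $S(p,q)$ are the circle and the sphere with gnarl $p$ through $q$.

Delete $\infty$ from the circles and spheres that contain it, and call the resulting sets *curves* and *surfaces*. The *vertical* ones are the cosets $gZ$ and $gN$. The *ordinary* ones are
$$C_g=C(g,\infty)\setminus\{\infty\}=C_o\,g,\qquad S_g=S(g,\infty)\setminus\{\infty\}=S_o\,g\qquad(g\in U).$$

**Lemma 3.** *For $g=\langle u,v,w\rangle$ we have*
$$C_g=\{\langle u+t,\ v+u^\theta t,\ w+(v-u^{\theta+1})t-t^{\theta+2}\rangle: t\in K\}.\tag{5}$$
*Moreover,*
$$W:=S_o\cap N=\{\langle0,y,z\rangle: z^\theta=yz\}.\tag{6}$$

*Proof.* We have $s(o,\infty)=(0,0,0,0)$ and $c(o,\infty)=[0,0,0]$. So (6) follows from (2), (F1) and (F3).

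Let $r=\langle x,y,z\rangle=(a,l,a',l',a'')$. By (3), $r$ lies on the line $[0,a'',l',a'+aa'',l]$. Deleting coordinates gives a geodesic of length 5 from $r$ to $[0]$, passing through $[0,a'',l']$. As $[0,0,0]$ is at distance 2 from $[0]$, we get $d(r,[0,0,0])=3$ if and only if $a''=l'=0$. By (F1) this means $y=0$ and $z=-x^{\theta+2}$. Hence $C_o=\{\langle t,0,-t^{\theta+2}\rangle:t\in K\}$, and multiplying by $g$ gives (5). ∎

The first coordinate is constant on vertical curves and surfaces, but takes every value on $C_g\subseteq S_g$. So no curve or surface is both vertical and ordinary. By transitivity, every block has just one gnarl.

## 4. The circles determine their gnarls and the spheres

Let $\pi\langle x,y,z\rangle=(x,y)\in K^2$. The fibres of $\pi$ are the vertical curves. Formula (5) has two consequences.

* **(A)** The map $\pi$ sends $C_g$ bijectively onto an affine line of slope $u^\theta$, which we call the *slope* of $C_g$. The curves $C_h$ with $h\in gZ$ partition the preimage of this line.
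* **(B)** The element $g$ is determined by the slope of $C_g$ and any one of its points. Indeed, the slope gives $u$, and the point then gives $t$, $v$ and $w$ in turn.

In particular, if two distinct ordinary curves meet, then their slopes differ, so their projections have only one common point.

A *grid* is a subset of $U$ with two partitions into curves, called *rows* and *columns*, such that each row meets each column in exactly one point.

**Lemma 4.** *A curve $L$ is vertical if and only if, for every curve $M\ne L$ meeting $L$, there is a grid with $L$ as a row and $M$ as a column.*

*Proof.* If $L$ is vertical, then $M$ is ordinary, and $\pi^{-1}(\pi(M))$ is such a grid by (A).

If $L$ is ordinary, we may assume $L=C_o$. Formula (5) gives the following table.

| curve | slope | two of its points |
|---|---|---|
| $L=C_{\langle0,0,0\rangle}$ | $0$ | $\langle0,0,0\rangle,\ \langle1,0,-1\rangle$ |
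| $M=C_{\langle1,1,-1\rangle}$ | $1$ | $\langle0,0,0\rangle,\ \langle1,1,-1\rangle$ |
| $L'=C_{\langle0,1,-1\rangle}$ | $0$ | $\langle1,1,-1\rangle,\ \langle2,1,-1\rangle$ |
| $M'=C_{\langle1,0,-1\rangle}$ | $1$ | $\langle1,0,-1\rangle,\ \langle2,1,0\rangle$ |

Suppose that some grid has row $L$ and column $M$.

*All rows and columns are ordinary.* Suppose $R$ is a vertical row, and take the point of $L$ with the same first coordinate as $R$. The column through this point also meets $R$, so it has two points with equal first coordinates. It is therefore vertical, and hence equals $R$. This is impossible since $R\cap L=\emptyset$. The same argument, with $M$, applies to columns.

*The map $\pi$ is injective on the grid.* Suppose $\pi(p)=\pi(q)$, and let $r$ be the point where the row of $p$ meets the column of $q$. The projections of these two curves have only one common point, so $\pi(p)=\pi(r)=\pi(q)$. By (A), $p=r=q$.

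Distinct rows thus have disjoint projections, so all rows have slope 0. Likewise all columns have slope 1. By (B), the row through $\langle1,1,-1\rangle\in M$ is $L'$, and the column through $\langle1,0,-1\rangle\in L$ is $M'$. The grid then contains both $\langle2,1,-1\rangle$ and $\langle2,1,0\rangle$, contradicting injectivity. ∎

**Lemma 5.** *For $g,h\in U$, we have $h\notin gN$ if and only if $C_g$ meets $C_{h'}$ for some $h'\in hZ\setminus\{g\}$.*

*Proof.* If $h\in gN$, each such $C_{h'}$ has the same slope as $C_g$, so it misses $C_g$ by (B). If $h\notin gN$, the slopes differ, so some point of $C_g$ projects into $\pi(C_h)$. By (A) this point lies on some $C_{h'}$ with $h'\in hZ$, and $h'\neq g$. ∎

## 5. The spheres determine their gnarls and the circles

Multiplication in $N$ is coordinatewise addition, and we write it additively. By (6), $W=B\cup D$, where
$$B=\{\langle0,y,0\rangle:y\in K\},\qquad D=\{d_t: t\ne0\},\qquad d_t=\langle0,t^{\theta-1},t\rangle .$$
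For $h\in N$ we have $S_h\cap N=W+h$.

**Lemma 6.** *A surface $P$ is vertical if and only if the surfaces disjoint from $P$ form a nonempty family of pairwise disjoint sets.*

*Proof.* Every vertical surface meets every ordinary one, since the first coordinate takes all values on the latter. So the surfaces disjoint from a vertical surface are exactly the other vertical ones, and the condition holds.

Suppose it holds for an ordinary surface, which we may take to be $S_o$. Then
$$V=\{g\in U: S_g=S_o\ \text{ or }\ S_g\cap S_o=\emptyset\}$$
is a subgroup. Indeed, for $g,h\in V$ the surfaces $S_g,S_h$ are equal or disjoint, and hence so are $S_{gh^{-1}},S_o$.

For $h\in N$, the surface $S_h$ meets $S_o$. This is because $S_h$ contains $B+h$, the set of all points of $N$ with the same last coordinate as $h$, and every last coordinate occurs in $W$.

By assumption some $S_g$ is disjoint from $S_o$, and then $g\in V\setminus N$. Since $g^3\in V\cap N$, we get $S_{g^3}=S_o$, and so $g^3\in W$. But $g^3\in Z\setminus\{o\}$ by (4), whereas $W\cap Z=\{o\}$ by (6). This is a contradiction. ∎

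For $g,h\in N$, write $g\sim h$ if $h\in S_g$ and $g\in S_h$. Write $g\to h$ if $h\in S_g$ and $g\notin S_h$.

**Lemma 7.** *A point $h\in N$ lies in $Z\setminus\{o\}$ if and only if there are $f,g\in N$ with*
$$o\to f\to g\to h,\qquad o\sim g,\qquad f\sim h .$$

*Proof.* We have $-B=B$. For $t\ne0$, the only point of $W$ with last coordinate $-t$ is $d_{-t}=\langle0,t^{\theta-1},-t\rangle$, so $-d_t\notin W$. Thus $g\sim h$ means $h-g\in B$, and $g\to h$ means $h-g\in D$.

A chain $o\to f\to g\to h$ therefore consists of three steps $d_t,d_{t'},d_{t''}$. The other two conditions say that $t+t'=0=t'+t''$. So the possible endpoints are exactly
$$d_t+d_{-t}+d_t=\langle0,3t^{\theta-1},t\rangle=\langle0,0,t\rangle,\qquad t\ne0.\qquad ∎$$

## 6. Proofs of the Theorem and the Corollary

*Proof of the Theorem.* The group $G$ preserves $\mathcal C$ and $\mathcal S$, and it is faithful on $\Omega$ by Proposition 2(a). Since $G$ is 2-transitive, the characterizations in Lemmas 4–7 hold with any pair of distinct points in place of $(\infty,o)$.

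Let $\varphi\in\operatorname{Aut}(\Omega,\mathcal C)$. Lemma 4 characterizes the gnarl of a circle in terms of $(\Omega,\mathcal C)$ alone, so $\varphi$ respects $C$. Lemma 5 expresses the function $S$ in terms of the function $C$, so $\varphi$ respects $S$. By Proposition 2(b), $\varphi\in G$.

Let $\varphi\in\operatorname{Aut}(\Omega,\mathcal S)$. Lemma 6 characterizes the gnarl of a sphere in terms of $(\Omega,\mathcal S)$ alone, so $\varphi$ respects $S$. Lemma 7 expresses the function $C$ in terms of the function $S$, so $\varphi$ respects $C$. Again $\varphi\in G$.

Finally, every sphere properly contains a circle. No circle is properly contained in another, because a vertical curve lies in no other curve. So the circles are the minimal members of $\mathcal C\cup\mathcal S$. Every automorphism of $(\Omega,\mathcal C\cup\mathcal S)$ therefore preserves $\mathcal C$, and lies in $G$. ∎

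*Proof of the Corollary.* A Moufang hexagon with a polarity is isomorphic to one of the pairs $(\mathsf H(K,K^\theta),\rho)$ above [4, Theorems 7.3.4 and 7.7.2]. So Lemma 4 applies to every such polarity.

Let $\rho$ and $\rho'$ be polarities with the same set $\Omega$ of absolute points. By the list of names in the proof of Proposition 2, the lines $c(p,q)$ are exactly the lines containing no point of $\Omega$. By (2), each such line defines the same circle for $\rho$ and for $\rho'$. The two polarities thus have the same circles, and by Lemma 4 they assign the same gnarl to each circle.

Given $p\in\Omega$, choose a line $M$ whose circle has gnarl $p$. Then $p^\rho$ and $p^{\rho'}$ are both the second vertex of the geodesic, of length 3, from $p$ to $M$. Hence $\rho\rho'$ fixes every absolute flag, and $\rho=\rho'$ by Proposition 2(a).

If a collineation $\sigma$ stabilizes $\Omega$, then taking $\rho'=\sigma^{-1}\rho\sigma$ shows that $\sigma$ centralizes $\rho$. The converse is clear. ∎

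**Remark.** For $K=\mathbb F_3$, formula (6) shows that the sphere $S(o,\infty)$ contains the circle $\{\infty\}\cup\{\langle0,1,z\rangle:z\in K\}$, whose gnarl is $\infty$. So the statement that a sphere contains only circles with its own gnarl [1, Lemma 4.1] fails for this field. The proof above does not use that statement, and it covers $\mathbb F_3$.
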